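# Disjoint monomials, simple polytopes and Calabi–Yau complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rado's transversal theorem is extended from products of simplices to all simple lattice polyhedra. As a consequence, on a projective simplicial toric variety of any dimension, every section of a product of $k$ ample line bundles lies in the $k$-th power of the irrelevant ideal. This is Oda's conjecture with the exponents of the factors forgotten. It follows that every Calabi–Yau or Fano complete intersection of ample divisors in such a variety specializes to a torus-invariant complete intersection.

## Introduction.

Kobayashi [K] explained Arnold's strange duality by polar duality of reflexive polytopes. On the way he proved that every lattice point of $k\Delta$ is a sum of $k$ lattice points of $\Delta$, if $\Delta$ is reflexive of dimension at most three [K, Proposition 1.2.7]. He also pointed out the obstacle in higher dimension [K, Remark 1.2.8].

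The same decomposition problem governs the passage from hypersurfaces to complete intersections. Let $X$ be a projective toric variety with homogeneous coordinate ring $A=\mathbb C[x_\rho]$, and suppose that $-K_X=L_1+\dots+L_k$ with $L_j$ ample. Borisov's extension of polar duality [Bo] starts from a *nef partition*, that is, a factorization
$$\prod_\rho x_\rho=m_1\cdots m_k,\qquad \deg m_j=L_j .$$
Equivalently, one needs monomials $m_j$ of degree $L_j$ such that

(a) no two of them have a variable in common, and

(b) each of them is squarefree.

For smooth $X$ they would exist by Oda's conjecture [O], which for ample classes asserts that $A_{L_1+\dots+L_k}=A_{L_1}\cdots A_{L_k}$. The conjecture is known for surfaces [F], [HNPS], for powers of one ample class on a threefold [CL], and for combinatorial products of simplices [CLL]. In arbitrary dimension the standard results ask the line bundle to be large in terms of the dimension [BGT], [G].

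We prove a statement which needs no bound of this kind. Let $B\subset A$ be the irrelevant ideal. It is the radical of the ideal generated by $A_L$, for any ample line bundle $L$.

**Theorem.** *Let $X$ be a projective simplicial toric variety and let $L_1,\dots,L_k$ be ample line bundles.*

1. $A_{L_1+\dots+L_k}\subset B^k$.
2. *If $-K_X-\sum L_j$ is nef, there are monomials $m_j$ of degree $L_j$ no two of which have a variable in common.*

Thus (a) can always be achieved. This falls short of Oda's conjecture, because we do not prove (b) for smooth $X$. In the generality of the theorem, (a) and (b) cannot always be achieved together, and (1) fails for non-simplicial $X$.

The theorem is deduced from a combinatorial one, Theorem 2.2.1. Given a matroid on the facets of a simple lattice polyhedron, it gives a numerical condition under which some vertex lies on all facets except an independent set. For a product of unit simplices this is the theorem of Hall and Rado [R], which also underlies the decomposition of magic squares into permutation matrices.

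The topological criterion we use is due to Aharoni–Haxell [AH] and Meshulam [M], and its combination with a matroid is due to Aharoni–Berger [AB]. Our task is to verify its hypothesis. For this we use the line shelling of Bruggesser–Mani [BM] and count the steps of a monotone edge path by integrality, as in the diameter bound of Kleinschmidt–Onn [KO]. The choice of a vertex minimizing a sum of lattice distances is that of Casagrande [Ca].

In Chapter 1 we bound the homology of the nerve of any set of facets. In Chapter 2 we prove the transversal theorem. In Chapter 3 we apply it to toric varieties and to monomial ideals, and give examples.

## Notation.

$M$: a free $\mathbb Z$-module of rank $n$. $\quad N$: its dual.

Simplicial complexes contain the empty set. An element of the ground set need not be a face.

$K[S]$: the subcomplex of $K$ consisting of the faces contained in $S$.

$C_q(K)$: the rational chain group generated by the faces with $q$ elements, $q\ge 0$. Thus $H_q(C_\bullet(K))=\tilde H_{q-1}(K;\mathbb Q)$.

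$\eta(K)$: the least $q$ with $H_q(C_\bullet(K))\ne0$, or $\infty$ if there is none.

We have $\eta(\{\emptyset\})=0$, and $\eta=\infty$ for a cone. By the Künneth formula, the join satisfies $\eta(K*L)=\eta(K)+\eta(L)$.

## 1. Simple polyhedra.

### 1.1. Supports.

Let $\Delta\subset M_{\mathbb R}$ be an $n$-dimensional convex polyhedron with at least one vertex. It may be unbounded. We index its facets by a finite set $R$ and write
$$\Delta=\{x\mid s_\rho(x)\ge0\ \text{ for all }\rho\in R\},\qquad s_\rho(x)=\langle x,e_\rho\rangle+a_\rho ,$$
with $e_\rho\in N$ primitive and $a_\rho\in\mathbb R$. For $S\subset R$ put $s_S=\sum_{\rho\in S}s_\rho$ and $e_S=\sum_{\rho\in S}e_\rho$.

**Definition 1.1.1.** For a vertex $v$ put
$$Z(v)=\{\rho\mid s_\rho(v)=0\},\qquad \operatorname{supp}v=R\setminus Z(v).$$
We call $\Delta$ *admissible* if

1. it is simple, that is, $|Z(v)|=n$ for every vertex $v$, and
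2. every bounded edge has lattice length at least one, that is, the difference of its end points is $\lambda m$ with $m\in M$ and $\lambda\ge1$.

A simple polyhedron with vertices in $M$ is admissible. So is a product of admissible polyhedra. From now on $\Delta$ is admissible.

**Lemma 1.1.2.**

1. *If $v,v'$ are the ends of an edge, then $\operatorname{supp}v'\setminus\operatorname{supp}v$ has one element. If moreover $s_S(v')<s_S(v)$, then $s_S(v')\le s_S(v)-1$.*
2. *If $\rho\in\operatorname{supp}v$, then $s_\rho(v)\ge1$.*

*Proof.* (1) The edge lies on $n-1$ of the $n$ facets through $v$. The difference $s_S(v)-s_S(v')=\lambda\langle m,e_S\rangle$ is an integral multiple of $\lambda$.

(2) The minimum of $s_\rho$ on $\Delta$ is $0$, so $s_\rho$ decreases along some edge from $v$. This edge is bounded because $s_\rho\ge0$. Apply (1) with $S=\{\rho\}$. $\square$

Let $C_v$ be the cone generated by the $e_\rho$ with $\rho\in Z(v)$. A functional is minimized at $v$ alone exactly when it lies in $\operatorname{Int}C_v$. The $C_v$ are the maximal cones of the normal fan, whose support is the convex cone $\Omega$ generated by all the $e_\rho$.

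### 1.2. Moving a functional.

**Proposition 1.2.1.** *Let $u,v$ be vertices, $S\subset R$ and $\xi\in\operatorname{Int}C_u$. Suppose that*
$$\xi+\sum_{\rho\in S}\mu_\rho e_\rho\in\operatorname{Int}C_v$$
*for some real numbers $\mu_\rho\ge0$. Then $|S\cap\operatorname{supp}v|\le s_S(u)$.*

*Proof.* Sorting the numbers $\mu_\rho$, we can write
$$\sum_{\rho\in S}\mu_\rho e_\rho=t_1e_{S_1}+\dots+t_re_{S_r},\qquad S=S_1\supset\dots\supset S_r\supset S_{r+1}=\emptyset,\quad t_i\ge0 .$$
Consider the broken line which starts at $\xi$ and whose $i$-th segment is the vector $t_ie_{S_i}$. The larger sets must be taken first. The line lies in $\operatorname{Int}\Omega$.

Translate $\xi$ by a small general vector. The end points stay in $\operatorname{Int}C_u$ and $\operatorname{Int}C_v$. The corners now lie in interiors of maximal cones, and the line misses all cones of codimension two and crosses the walls transversally.

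Follow the vertex $y$ at which the moving functional is minimal. On the $i$-th segment put
$$\Phi=s_{S_i}(y)+\bigl|(S\setminus S_i)\cap\operatorname{supp}y\bigr| .$$
We claim that $\Phi$ never increases.

Suppose that the $i$-th segment crosses a wall from $C_y$ to $C_{y'}$. Then $y$ and $y'$ are the ends of an edge. The value of the functional on $y'-y$ changes from positive to negative, so $\langle y'-y,e_{S_i}\rangle<0$. By Lemma 1.1.2 (1), the first term of $\Phi$ drops by at least one and the second rises by at most one.

When $S_i$ is replaced by $S_{i+1}$, each $\rho\in S_i\setminus S_{i+1}$ ceases to contribute $s_\rho(y)$. It contributes instead $1$ if $s_\rho(y)>0$ and $0$ otherwise. By Lemma 1.1.2 (2) this is not larger.

At the start $\Phi=s_S(u)$. At the end, after replacing $S_r$ by $S_{r+1}=\emptyset$, we have $\Phi=|S\cap\operatorname{supp}v|$. $\square$

### 1.3. The nerve of a set of facets.

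**Definition 1.3.1.** Let $\Sigma$ be the simplicial complex on $R$ whose faces are the subsets of the sets $Z(v)$. For $\tau\in\Sigma$ let $F_\tau$ be the face of $\Delta$ defined by $s_\rho=0$ for all $\rho\in\tau$.

**Proposition 1.3.2.** *For every $S\subset R$,*
$$\eta(\Sigma[S])\ \ge\ |S|-\min_\Delta s_S .$$

*Proof.* Let $u$ be a vertex minimizing $s_S$. Take a general $\xi\in\operatorname{Int}C_u$. It has distinct values at distinct vertices, and on each face of $\Delta$ it attains its minimum at a single vertex. For each vertex $v$ write
$$\xi=\sum_{\rho\in Z(v)}c_\rho(v)\,e_\rho,\qquad Z^-(v)=\{\rho\in Z(v)\mid c_\rho(v)<0\}.$$
All the $c_\rho(v)$ are nonzero, since $\xi$ is general.

The functions $s_\rho$, $\rho\in Z(v)$, are coordinates at $v$. Hence $v$ minimizes $\xi$ on $F_\tau$ if and only if
$$Z^-(v)\subset\tau\subset Z(v).$$

Filter $C_\bullet(\Sigma[S])$ by the value of $\min_{F_\tau}\xi$. This is a filtration by subcomplexes, because removing an element of $\tau$ enlarges $F_\tau$. The graded piece belonging to $v$ has as a basis the sets $\tau$ with
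$$Z^-(v)\subset\tau\subset Z(v)\cap S .$$
It is zero if $Z^-(v)\not\subset S$. Otherwise it is a shift of the augmented chain complex of the full simplex on $(Z(v)\cap S)\setminus Z^-(v)$. So it is acyclic unless
$$Z^-(v)=Z(v)\cap S,\tag{$*$}$$
in which case it is concentrated in degree $|Z(v)\cap S|$.

Assume $(*)$. Then
$$\xi+\sum_{\rho\in Z^-(v)}(1-c_\rho(v))\,e_\rho\in\operatorname{Int}C_v ,$$
and the added vector is a nonnegative combination of the $e_\rho$ with $\rho\in S$. By Proposition 1.2.1,
$$|Z(v)\cap S|=|S|-|S\cap\operatorname{supp}v|\ge|S|-s_S(u).$$
Therefore no graded piece has homology in a degree smaller than $|S|-s_S(u)$. $\square$

## 2. A transversal theorem.

### 2.1. Covering a set by two faces.

The next lemma is a case of the topological Hall theorem [AH], [M], [AB]. We include a proof.

**Lemma 2.1.1.** *Let $K,L$ be simplicial complexes on a finite set $R$. Assume that*
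$$\eta(K[S])+\eta(L[S])\ge|S|\qquad\text{for all }S\subset R.$$
*Then $R=\sigma\cup\tau$ for some $\sigma\in K$ and $\tau\in L$.*

*Proof.* Put $G(S)=K[S]*L[S]$. Its faces are the pairs $(\sigma,\tau)\in K\times L$ with $\sigma\cup\tau\subset S$. Form the double complex
$$E^p_q=\bigoplus_{|S|=p}C_q(G(S)).$$
One differential is the boundary map, which lowers $q$. The other raises $p$ and is the alternating sum of the inclusions $G(S)\subset G(S\cup\{\rho\})$. Both lower the total degree $q-p$ by one.

Suppose that the conclusion fails. For a fixed pair $(\sigma,\tau)$, the second differential is that of the Boolean interval $\sigma\cup\tau\subset S\subset R$. It is exact because $\sigma\cup\tau\ne R$. Hence the total complex is acyclic.

Now take the spectral sequence whose first page is $\bigoplus_{|S|=p}H_q(C_\bullet(G(S)))$. By hypothesis $\eta(G(S))\ge|S|$, so this page vanishes in negative total degree. The term with $p=q=0$ is $\mathbb Q$. No differential enters it, because $p$ is minimal. Every differential leaving it ends in total degree $-1$ and is zero. So this term survives, which is a contradiction. $\square$

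### 2.2. Vertices with independent support.

We identify a matroid with its complex of independent sets. A matroid of rank $r$ is shellable and pure of dimension $r-1$, so it has $\eta\ge r$ [Bj].

**Theorem 2.2.1.** *Let $\Delta$ be an admissible polyhedron and let $\mathcal M$ be a matroid on its set of facets $R$. Assume that*
$$\min_\Delta s_S\le\operatorname{rk}S$$
*for every union $S$ of circuits of $\mathcal M$. Then $\Delta$ has a vertex whose support is independent.*

*Proof.* We apply Lemma 2.1.1 to $\Sigma$ and $\mathcal M$.

If $S$ is not a union of circuits, some element of $S$ lies in no circuit contained in $S$. Then $\mathcal M[S]$ is a cone with this element as apex, and $\eta(\mathcal M[S])=\infty$.

If $S$ is a union of circuits, Proposition 1.3.2 gives
$$\eta(\Sigma[S])+\eta(\mathcal M[S])\ge|S|-\min_\Delta s_S+\operatorname{rk}S\ge|S|.$$

Hence $R=\sigma\cup\tau$ with $\sigma\subset Z(v)$ for some vertex $v$ and with $\tau$ independent. Then $\operatorname{supp}v\subset\tau$. $\square$

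*Remark 2.2.2.* Let $\Delta$ be the product of the unit simplices on disjoint sets $R_1,\dots,R_k$, each with at least two elements. The supports of the vertices are the transversals of the $R_i$, and $\min_\Delta s_S$ is the number of $R_i$ contained in $S$. In this case Theorem 2.2.1 is Rado's theorem on independent transversals.

**Corollary 2.2.3.** *Let $\Delta$ be admissible and $p\in\Delta$. Let $R_1,\dots,R_t$ be disjoint sets of facets and let $w_1,\dots,w_t$ be integers with $s_{R_i}(p)\le w_i$. Then there is a vertex $v$ with*
$$|R_i\cap\operatorname{supp}v|\le w_i\qquad(1\le i\le t).$$

*Proof.* Call a set independent if it meets each $R_i$ in at most $w_i$ elements. A union of circuits $S$ lies in $\bigcup R_i$, and it has more than $w_i$ elements in each $R_i$ that it meets. Summing over these $i$,
$$\operatorname{rk}S=\sum w_i\ge\sum s_{R_i}(p)\ge s_S(p).$$
So Theorem 2.2.1 applies. $\square$

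## 3. Application to toric varieties.

### 3.1. Monomials of ample degree.

We refer to [CLS] for toric geometry. Let $X$ be a projective simplicial toric variety of dimension $n$, with invariant prime divisors $D_\rho$, $\rho\in R$. Its homogeneous coordinate ring $A=\mathbb C[x_\rho]$ is graded by the class group. The ideal $B$ is generated by the monomials
$$\hat x_P=\prod_{P\notin D_\rho}x_\rho ,$$
where $P$ runs over the torus-fixed points.

An ample $\mathbb R$-divisor $E=\sum a_\rho D_\rho$ defines the simple polytope
$$\Delta_E=\{x\mid \langle x,e_\rho\rangle+a_\rho\ge0\ \text{ for all }\rho\}.$$
Its vertices correspond to the fixed points, and the vertex of $P$ has support $\{\rho\mid P\notin D_\rho\}$. Its edges correspond to the invariant curves $C$ and have lattice length $E\cdot C$.

**Theorem 3.1.1.** *Let $E_1,\dots,E_k$ be effective invariant $\mathbb R$-divisors with $E_j\cdot C\ge1$ for every invariant curve $C$. Let $w_\rho$ be integers with*
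$$\sum_j E_j\le\sum_\rho w_\rho D_\rho .$$
*Then there are fixed points $P_1,\dots,P_k$ such that each $D_\rho$ misses at most $w_\rho$ of them. Equivalently, $\hat x_{P_1}\cdots\hat x_{P_k}$ divides $\prod x_\rho^{w_\rho}$.*

*Proof.* The $E_j$ are ample, and $\Delta=\prod_j\Delta_{E_j}$ is admissible. Its facets are indexed by the pairs $(j,\rho)$. Since the $E_j$ are effective, $\Delta$ contains the origin, and $s_{(j,\rho)}(0)$ is the coefficient of $D_\rho$ in $E_j$. Apply Corollary 2.2.3 to $p=0$ and the sets $R_\rho=\{(j,\rho)\mid1\le j\le k\}$. $\square$

**Corollary 3.1.2.** *Let $L_1,\dots,L_k$ be ample line bundles, and let $D=\sum w_\rho D_\rho$ be an effective Weil divisor such that $D-\sum L_j$ is nef. Then there are monomials $m_j$ of degree $L_j$ such that each $x_\rho$ occurs in at most $w_\rho$ of them. Moreover,*
$$\prod x_\rho^{w_\rho}\in B^k .$$

*Proof.* Represent the $L_j$ by invariant Cartier divisors and put $L_0=D-\sum_{j\ge1}L_j$. Polytopes of nef divisors are additive, so
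$$0\in\Delta_D=\Delta_{L_0}+\Delta_{L_1}+\dots+\Delta_{L_k}.$$
Write $0=p_0+\dots+p_k$ with real points $p_j\in\Delta_{L_j}$, and put
$$E_j=L_j+\sum_\rho\langle p_j,e_\rho\rangle D_\rho .$$
The divisors $E_0,\dots,E_k$ are effective and their sum is $D$. For $j\ge1$ we have $E_j\cdot C=L_j\cdot C\ge1$.

Theorem 3.1.1 now gives fixed points $P_1,\dots,P_k$, and with them the last assertion. The vertex of $\Delta_{L_j}$ corresponding to $P_j$ is a lattice point, because $L_j$ is Cartier. Its monomial $m_j$ has degree $L_j$ and involves exactly the variables of $\hat x_{P_j}$. $\square$

*Proof of the Theorem in the Introduction.* For (1), take for $D$ the divisor of any monomial of degree $\sum L_j$. For (2), take $D=\sum D_\rho=-K_X$. $\square$

### 3.2. Complete intersections.

**Corollary 3.2.1.** *Let $L_1,\dots,L_k$ be ample line bundles on $X$ with $k\le n$, and assume that $-K_X-\sum L_j$ is nef. Then the family of complete intersections of type $(L_1,\dots,L_k)$ has a member defined by monomials. This member has codimension $k$, and it is a flat specialization of the general one.*

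*Proof.* Take monomials $m_j$ with no common variables. Their common zero set is a union of intersections $D_{\rho_1}\cap\dots\cap D_{\rho_k}$ with distinct indices. Since $X$ is simplicial, each of these is empty or of codimension $k$. The union is nonempty by ampleness.

The variety $X$ is Cohen–Macaulay. So the universal zero scheme over $\prod_j H^0(X,L_j)$ is flat over the open set where the codimension is $k$. $\square$

*Remark 3.2.2.* Suppose $\sum L_j=-K_X$. If the $m_j$ are squarefree, their product divides $\prod x_\rho$ and has the same degree. Hence the two are equal, and the $m_j$ form a nef partition. Thus the existence of Borisov's data means precisely that the monomials in Corollary 3.2.1 can be chosen squarefree.

**Corollary 3.2.3.** *Let $k$ be a positive integer with $-K_X\cdot C\ge k$ for every invariant curve $C$. Then there are $k$ maximal cones whose complements in $R$ are pairwise disjoint.*

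*Proof.* Apply Theorem 3.1.1 with $E_j=\frac1k\sum D_\rho$ and $w_\rho=1$. $\square$

Each complement has $r$ elements, where $r$ is the Picard number, and $|R|=n+r$. Counting gives $r(k-1)\le n$, the generalized Mukai inequality proved by Casagrande for Gorenstein $X$ [Ca].

### 3.3. Monomial ideals.

Unbounded polyhedra give a local statement of Briançon–Skoda type, in which the dimension does not appear. A bar denotes integral closure.

**Corollary 3.3.1.** *Let $I_1,\dots,I_k\subset\mathbb C[y_1,\dots,y_n]$ be nonzero monomial ideals with simple Newton polyhedra. Then*
$$\overline{I_1\cdots I_k}\subset\sqrt{I_1}\cdots\sqrt{I_k}.$$

*Proof.* After dividing each $I_j$ by the greatest common divisor of its monomials, we may assume that every coordinate hyperplane cuts out a facet of its Newton polyhedron $\Delta_j$.

A monomial $y^w$ in the left-hand side satisfies $w=\sum p_j$ with $p_j\in\Delta_j$. Apply Corollary 2.2.3 to $\prod\Delta_j$ and $p=(p_j)$, with $R_i$ consisting of the $i$-th coordinate facets of the $k$ factors. We obtain vertices $v_j\in\Delta_j$ such that, for each $i$, at most $w_i$ of them have nonzero $i$-th coordinate.

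Each $y^{v_j}$ lies in $I_j$, so its squarefree part lies in $\sqrt{I_j}$. The product of these squarefree parts divides $y^w$. $\square$

### 3.4. Examples.

The following examples show that the statements cannot be improved in three natural directions.

**Example 3.4.1.** *In the simplicial case the monomials cannot always be squarefree.* Let $X=\mathbb P(1,6,6,6,6,10,10,15)$ and $L_1=L_2=\mathcal O(30)$. These are ample line bundles, and $-K_X=\mathcal O(60)$.

A squarefree monomial of degree $30$ contains both or neither of the variables of odd weight. It would therefore give a solution of
$$6a+10b=14\quad\text{or}\quad 6a+10b=30,\qquad 0\le a\le4,\ \ 0\le b\le2 .$$
There is none. So this Calabi–Yau family has no nef partition, although Corollary 3.2.1 applies to it.

**Example 3.4.2.** *Simpliciality is needed.* Let $\Delta\subset\mathbb R^5$ be the convex hull of the $0/1$-vectors with even sum, with $M=\mathbb Z^5$. Let $(X,L)$ be the associated polarized toric variety. The ten inequalities $0\le t_i\le1$ on the coordinates all define facets of $\Delta$.

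The point $(1,1,1,1,1)$ lies in $2\Delta$, and its monomial has exponent $1$ in the ten corresponding variables. If this monomial were in $B^2$, two vertices of $\Delta$ would differ in all five coordinates. This is impossible by parity. Hence $A_{2L}\not\subset B^2$.

**Example 3.4.3.** *The condition on the canonical class is needed.* Let $X$ be the del Pezzo surface of degree six and $L_1=L_2=-K_X$. A point of a hexagon lies on at most two edges, so every monomial of degree $-K_X$ involves at least four of the six variables. No two such monomials define a complete intersection.
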